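# A Short Proof of Faithfulness for Generalised Symbolic Trajectory Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalised Symbolic Trajectory Evaluation (GSTE) verifies hardware by simulating it over an abstract domain of values. Claessen and Roorda gave GSTE a *faithful* semantics: an assertion graph is true in it exactly when the GSTE algorithm accepts the graph.

Their proof first shows that a certain greatest-fixpoint operator is a closure function. It then shows, by a continuity argument, that iteration computes this operator.

We replace both parts by one loop invariant: *every intermediate result of the algorithm is already a trajectory graph satisfying the antecedent*. The invariant gives termination and completeness, and the exit condition gives soundness. The proof covers all closure functions and assertion graphs, and every order of processing the edges.

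## 1. Introduction

Hardware model checkers owe much of their capacity to abstraction. The price is that a correct circuit may be rejected, so users need to know precisely what a given checker can prove.

### 1.1 Generalised Symbolic Trajectory Evaluation

Symbolic Trajectory Evaluation (STE) [9] simulates a circuit for a bounded number of steps, using a value $\mathsf X$ for signals about which nothing is known. GSTE [12, 13] removes the bound on time. A property is written as an *assertion graph*, whose edges each carry an antecedent and a consequent. The algorithm stores one abstract circuit state per edge, revises these states until they are stable, and compares them with the consequents.

### 1.2 Earlier work on semantics for GSTE

The semantics of Yang and Seger [12, 13] look at each path of the graph separately. The algorithm merges the states of paths that meet, so it is sound but incomplete for them.

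Claessen and Roorda [2], building on their treatment of STE [7], made the merging part of the semantics. Their models are called *trajectory graphs*. Their main theorem says that the algorithm is sound and complete for these models. We know of no other proof of it than theirs.

### 1.3 The problem

A trajectory graph has to be the *greatest* fixpoint of a function that depends on the graph itself. When the algorithm stops, all that is visible is that it has reached *a* fixpoint of a different function, determined by the antecedent. The difficulty lies in showing that the result is a trajectory graph. In [2] this is done by identifying the result with the value of an operator $F^\circ$ and proving that $F^\circ$ is idempotent.

### 1.4 Our contribution

We observe that the algorithm never leaves the set of trajectory graphs. It starts with one, and each step preserves the property. Checking a single step takes a few lines (Lemma 4.4), and the theorem follows directly.

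The only outside result used is Tarski's fixpoint theorem, which is already needed to define the semantics. No result of [2] is assumed.

### 1.5 Other related work

**Weakest trajectories.** Deciding an assertion on the weakest trajectory of its antecedent is the idea of Seger and Bryant [9]. Chou [1] related STE on graphs to data flow analysis. Updating components in arbitrary order is the chaotic iteration of Cousot and Cousot [3].

**Parameterised fixpoints.** That $F^\circ$ is a closure function is the special case, for partial orders, of the fact that coinductive resumptions form a monad [11, 6, 4]. It is also close to the accumulation principle of Hur et al. [5]. Our invariant resembles a fact in the tower construction of Schäfer and Smolka [8], where each stage of a descending iteration is fixed by an associated closure operator. We use none of these results.

### 1.6 Structure of this paper

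Sections 2 and 3 recall the definitions of [2]. Section 4 describes the algorithm and proves the theorem. Section 5 compares the two proofs, and Section 6 concludes.

## 2. Preliminaries

**Values and states.** The values $\mathsf X,0,1,\mathsf T$ form a lattice in which $\mathsf X$ is least, $\mathsf T$ is greatest, and $0$ and $1$ are incomparable. We write $\sqcup$ for join and $\sqcap$ for meet, and call smaller elements *weaker*. A circuit has finitely many nodes, and a *state* assigns a value to each. States are ordered pointwise.

**Closure functions.** The gates of a circuit are modelled by a *closure function*. This is any function $F$ on states that is monotonic, extensive ($s\le F(s)$) and idempotent ($F(F(s))=F(s)$).

**Registers.** If $n$ is the output of a register with input $n'$, then $\mathrm{next}(s)(n)=s(n')$. For all other nodes, $\mathrm{next}(s)(n)=\mathsf X$. The function $\mathrm{next}$ is monotonic.

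**Fixpoints.** We use the following form of Tarski's theorem [10].

> A monotonic function $h$ on a complete lattice has a greatest fixpoint $\mathrm{gfp}\,h$, and $x\le h(x)$ implies $x\le \mathrm{gfp}\,h$.

## 3. The Faithful Semantics for GSTE

### 3.1 Sequence graphs

Fix a finite directed multigraph with edge set $E$ and a distinguished vertex $\mathsf{init}$. The edges leaving $\mathsf{init}$ are called *initial*. We write $\mathrm{in}(e)$ for the set of edges that end where $e$ starts.

A *sequence graph* assigns a state to each edge. Under the pointwise order, the sequence graphs form a finite, hence complete, lattice. Its top element $\top$ has value $\mathsf T$ everywhere.

We apply $F$ to sequence graphs edge by edge. The information that the registers pass on to an edge is given by

$$
P(\Delta)(e)=
\begin{cases}
\text{the all-}\mathsf X\text{ state}, & e \text{ initial},\\[2pt]
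\sqcap_{i\in \mathrm{in}(e)}\ \mathrm{next}(\Delta(i)), & \text{otherwise.}
\end{cases}
$$

Monotonicity is the only property of $P$ that the main argument needs.

### 3.2 Trajectory graphs

For sequence graphs $\Sigma$ and $\Delta$, let

$$H_\Sigma(\Delta)=F\big(\Sigma\sqcup P(\Delta)\big).$$

This is the function written $F^\circ_\Sigma$ in [2]. It is monotonic in both $\Sigma$ and $\Delta$.

**Definition 3.1.** Let $F^\circ(\Sigma)=\mathrm{gfp}\,H_\Sigma$. A sequence graph $\Theta$ is a *trajectory graph* if $F^\circ(\Theta)=\Theta$.

Every trajectory graph thus satisfies $H_\Theta(\Theta)=\Theta$. The converse fails, as the running example of [2] shows.

**Example 3.2.** An OR-gate has inputs $\mathsf{in}$ and $\mathsf{out}$ and output $\mathsf{out}'$, and a register leads from $\mathsf{out}'$ to $\mathsf{out}$. We write states in the order $\mathsf{in},\mathsf{out}',\mathsf{out}$. The gate gives $F(\mathsf{XXX})=\mathsf{XXX}$, $F(1\mathsf{XX})=11\mathsf X$, $F(\mathsf{XX}1)=\mathsf X11$ and $F(\mathsf{XXT})=\mathsf{XTT}$.

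Take an edge from $\mathsf{init}$ to a vertex $v$ and a loop at $v$, and write sequence graphs as pairs in that order. For $\Sigma=(11\mathsf X,\mathsf{XXX})$, both $\Sigma$ and the larger graph $(11\mathsf X,\mathsf X11)$ are fixpoints of $H_\Sigma$. So $\Sigma$ is not a trajectory graph. ∎

### 3.3 Assertion graphs and satisfiability

An *assertion graph* $G$ labels each edge $e$ with two formulas, $\mathit{ant}(e)$ and $\mathit{cons}(e)$. A formula is either empty or built by the grammar

$$f ::= n \textbf{ is } b \;\mid\; f_1 \textbf{ and } f_2 \;\mid\; Q\to f .$$

Here $n$ is a node, $b\in\{0,1\}$, and $Q$ is a propositional formula over the *symbolic constants*.

Let $\phi$ be a Boolean valuation of these constants. Under $\phi$, a state $s$ satisfies

- the empty formula, always;
- $n\textbf{ is }b$, if $b\le s(n)$;
- $f_1\textbf{ and }f_2$, if it satisfies both;
- $Q\to f$, if $\phi$ makes $Q$ false or $s$ satisfies $f$.

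We write $\phi,\Sigma\models\mathit{ant}$ if $\Sigma(e)$ satisfies $\mathit{ant}(e)$ for every edge $e$, and likewise for $\mathit{cons}$.

**Definition 3.3.** $F$ *simply satisfies* $G$, written $F\models G$, if $\phi,\Theta\models\mathit{ant}$ implies $\phi,\Theta\models\mathit{cons}$ for every valuation $\phi$ and every trajectory graph $\Theta$.

**Remark 3.4.** The clause for $n\textbf{ is }b$ is printed in [2] with an equality. The text there says that $\mathsf T$ meets a demand for a Boolean value, so $\le$ is meant. With equality the theorem would fail. An antecedent $n\textbf{ is }0\textbf{ and }n\textbf{ is }1$ would then make every consequent vacuously true, while the algorithm rejects a consequent about an unrelated node.

## 4. GSTE Model Checking

### 4.1 The GSTE algorithm

We first turn formulas into states. Given $\phi$, define the state $[f]$ as follows.

- $[n\textbf{ is }b]$ has value $b$ at $n$ and $\mathsf X$ elsewhere.
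- $[f_1\textbf{ and }f_2]=[f_1]\sqcup[f_2]$.
- $[Q\to f]=[f]$ if $\phi$ makes $Q$ true.
- For the empty formula, and for $Q\to f$ with $Q$ false, we take the all-$\mathsf X$ state.

Comparing these clauses with those of Section 3.3 shows, by structural induction, that $s$ satisfies $f$ iff $[f]\le s$. The *defining sequence graphs* $A_\phi(e)=[\mathit{ant}(e)]$ and $C_\phi(e)=[\mathit{cons}(e)]$ therefore satisfy

$$
\phi,\Sigma\models\mathit{ant}\iff A_\phi\le\Sigma,
\qquad
\phi,\Sigma\models\mathit{cons}\iff C_\phi\le\Sigma. \tag{1}
$$

**Definition 4.1 (GSTE algorithm).** Let $A$ be a sequence graph. An *update* of $\Theta$ picks a set of edges and simultaneously replaces $\Theta(e)$ by $H_A(\Theta)(e)$ for each edge $e$ in the set. A *run on $A$* starts at $\top$ and performs a sequence of updates in which every edge is picked infinitely often. If the run is eventually constant, its final value is its *result*.

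The algorithm performs a run on $A_\phi$ for each $\phi$. It *accepts* if, for each $\phi$, the result is above $C_\phi$.

An implementation stops as soon as $H_A(\Theta)=\Theta$, since no update can change $\Theta$ after that. The scalar algorithm of [2] is the run that picks all edges every time, namely $\Delta_k=H_A^k(\top)$.

**Example 4.2.** In Example 3.2, put the antecedent $\mathsf{in}\textbf{ is }1$ on the first edge and the consequent $\mathsf{out}\textbf{ is }1$ on the loop. Then $A=(1\mathsf{XX},\mathsf{XXX})$, and

$$\Delta_0=(\mathsf{TTT},\mathsf{TTT}),\qquad \Delta_1=(11\mathsf X,\mathsf{XTT}),\qquad \Delta_2=\Delta_3=(11\mathsf X,\mathsf X11).$$

The algorithm accepts. Each of the three graphs it visits is a trajectory graph, and we now show that this always happens. ∎

### 4.2 Fundamental theorem of GSTE

**Lemma 4.3.** *If $\Theta$ is a trajectory graph and $\Sigma\le\Theta$, then every fixpoint $\Delta$ of $H_\Sigma$ satisfies $\Delta\le\Theta$.*

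*Proof.* We have $\Delta=H_\Sigma(\Delta)\le H_\Theta(\Delta)$. By Tarski's theorem, $\Delta\le F^\circ(\Theta)=\Theta$. ∎

**Lemma 4.4 (Invariant).** *Let $\Theta$ be a trajectory graph with $A\le\Theta$, and let $\Theta'$ be an update of $\Theta$. Then $\Theta'$ is a trajectory graph, and $A\le\Theta'\le\Theta$.*

*Proof.* We have $H_A(\Theta)\le H_\Theta(\Theta)=\Theta$, and at each edge $\Theta'$ agrees with $H_A(\Theta)$ or with $H_\Theta(\Theta)$. Both are values of $F$, which is idempotent and extensive. Hence

$$F(\Theta')=\Theta' \qquad\text{and}\qquad A\sqcup P(\Theta)\le H_A(\Theta)\le\Theta'\le\Theta .$$

Let $\Delta=F^\circ(\Theta')$. Lemma 4.3 gives $\Delta\le\Theta$, so $P(\Delta)\le P(\Theta)\le\Theta'$. Therefore

$$\Delta=F\big(\Theta'\sqcup P(\Delta)\big)=F(\Theta')=\Theta'. \qquad ∎$$

**Theorem 4.5 (Fundamental theorem; soundness and completeness).** *Let $F$ be a closure function and $G$ an assertion graph.*

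1. *For every sequence graph $A$, every run on $A$ has a result. This result is the weakest trajectory graph above $A$, and it equals $F^\circ(A)$.*
2. *$F\models G$ holds iff $C_\phi\le F^\circ(A_\phi)$ for all $\phi$, iff the algorithm accepts.*

*Proof.* For part 1, note that $H_\top$ is constantly $\top$, so $\top$ is a trajectory graph above $A$. By Lemma 4.4, the run is a descending chain of trajectory graphs above $A$. The lattice is finite, so the chain is constant from some point on, say with value $D$. Every edge is still picked after that point, so $H_A(D)=D$.

Lemma 4.3 says that every fixpoint of $H_A$ is below every trajectory graph above $A$. As $D$ is both, it is the weakest such trajectory graph and the greatest such fixpoint.

For part 2, by (1), $F\models G$ means that for each $\phi$, every trajectory graph above $A_\phi$ is above $C_\phi$. This holds iff the weakest one is above $C_\phi$. By part 1, the weakest one is $F^\circ(A_\phi)$, the result of the run. ∎

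### 4.3 Other presentations of the algorithm

**The iteration of Yang and Seger.** The theorem of [2] also covers the iteration of [12], which is presented there as

$$
\Gamma_0(e)=\begin{cases}F(A(e)), & e\text{ initial},\\ \top(e), &\text{otherwise,}\end{cases}
$$

$$
\Gamma_{k+1}(e)=\Gamma_k(e)\sqcap F\Big(A(e)\sqcup \sqcap_{i\in\mathrm{in}(e)}\,\mathrm{next}(\Gamma_k(i))\Big).
$$

**Proposition 4.6.** *The sequence $\top,\Gamma_0,\Gamma_1,\dots$ is the run on $A$ that first picks the initial edges and from then on picks all edges. So Theorem 4.5 applies to it.*

*Proof.* The first update yields $\Gamma_0$. Suppose that the run has reached $\Gamma_k$. We show that $\Gamma_{k+1}=H_A(\Gamma_k)$.

On a non-initial edge, the second operand of the meet is $H_A(\Gamma_k)(e)$, which is below the first because runs descend. On an initial edge, the first operand is $F(A(e))=H_A(\Gamma_k)(e)$, which is below the second because $F$ is monotonic. ∎

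**Remark 4.7.** In [2] the recurrence is printed with $\Delta_k(i)$ in place of $\Gamma_k(i)$, although the proof there uses $\Gamma_k(i)$. Read literally, it just reproduces $\Delta_k$ for $k\ge1$. Read as above, it has the same limit but need not agree stage by stage, as is asserted there. In Example 4.2 we have $\Gamma_1=\Delta_2\ne\Delta_1$.

**The symbolic algorithm.** A symbolic implementation stores a function from valuations to sequence graphs and updates it pointwise. For each of the finitely many valuations it therefore performs a run in the sense of Definition 4.1, and Theorem 4.5 applies.

## 5. Comparing with the Original Proof

Both proofs use the translation (1) and Tarski's theorem. The remaining work is divided as follows.

| Step | In [2] | Here |
|---|---|---|
| A weakest trajectory graph exists | $F^\circ$ is proved monotonic, extensive and idempotent | It is where the run stops |
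| The algorithm computes it | Continuity on finite lattices, and the iterative fixpoint theorem | Same argument as the previous row |
| The iterates descend | A separate induction | Part of the invariant |
| The iteration of Yang and Seger | Two inductions comparing it with $\Delta_k$ | It is itself a run |

Lemma 4.3 is the monotonicity argument of [2] in a special case. The absorption of $P(\Delta)$ in Lemma 4.4 has a counterpart in their calculation for idempotence. The new step is to apply this reasoning to a single update, which makes a separate analysis of the limit unnecessary.

The closure property of $F^\circ$ is now a consequence of the theorem. By part 1, $F^\circ$ sends each sequence graph to the weakest trajectory graph above it, and such a map is extensive, monotonic and idempotent.

The invariant also says more than the theorem does. If any stage of a run on $A_\phi$ fails to be above $C_\phi$, then that stage is itself a counter-model in the sense of Definition 3.3.

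## 6. Conclusion

The GSTE algorithm descends through trajectory graphs that satisfy the antecedent and stops at the weakest one. Two short lemmas establish this, and they yield the full soundness and completeness theorem of Claessen and Roorda for every order of updates. As in their paper, only forward GSTE is treated. Backward propagation and fairness constraints are outside the scope of the theorem.
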